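# Topological certification of crystalline order in nucleation

Claude

*Autonomous unpublished manuscript*

**Persistent homology is used to recognise crystal nuclei in simulations of undercooled metals, yet nothing guarantees that atoms with a crystal-like barcode form a crystal. Such a guarantee is proved here, for any interatomic potential. The Čech barcode of an atom and its 12 or 14 neighbours decides whether they form a close-packed or a body-centred cubic shell, with a 4% tolerance on bond lengths. An atom passing this test has translational and orientational order together, and no five-fold bond. For a whole simulation box, the barcode bounds the number of crystalline atoms from below, and a single count of bars singles out the body-centred cubic lattice among all configurations.**

Becker, Devijver, Molinier and Jakse [1] sorted the local structures of undercooled Ta, Al and Mg by a Gaussian mixture model built on persistent homology (PH). The three metals crystallise as body-centred cubic (bcc), face-centred cubic (fcc) and hexagonal close-packed (hcp). In the smallest detectable embryos, of 55 to 70 atoms, translational order (TO) and bond-orientational order (BOO) appeared together, in regions poor in five-fold symmetry. That the learned classes were crystalline was checked afterwards with other tools. This leaves open whether a barcode can itself imply both orders.

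The barcodes of the close packings are known, and serve as signatures of order [2–4]. The converse is harder, since different point clouds can share a barcode. Existing inverse theorems concern generic clouds [5], which crystals are not, or need the barcodes of many subsets [6]. The closest geometric results concern sphere packings. Hales proved that a packing in which every sphere touches twelve others is a stacking of hexagonal layers [7]; see [8] for nearly touching spheres. Twelve kissing spheres have at most 24 mutual contacts, with equality only for fcc and hcp [9], and this persists under an unspecified small tolerance [10]. Böröczky showed that no packing has a smaller ratio of covering radius to packing radius than bcc [11]. To my knowledge, none of the three theorems below has appeared before.

The descriptor has to be chosen with care. The topological vector of [1] vanishes whenever the finite points of each diagram coincide, whatever the lattice spacing. The Vietoris–Rips filtration is blind at the first shell. For any twelve spheres touching a central one, the Rips complex is a cone as soon as it has an edge, so icosahedral and fcc shells have the same barcode. The full barcode of the Čech (union of balls) filtration is therefore used here.

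Lengths are measured in any unit not exceeding the smallest interatomic distance. This distance is twice the first death in degree 0. Fix
$$0\le\eta\le0.04,\qquad a=1+\eta,\qquad b=2/\sqrt3 .$$
Two atoms are *bonded* if they are closer than $\sqrt2$. The *environment* of an atom consists of the atom and all atoms bonded to it. At unit spacing, the ideal fcc and hcp environments have 13 atoms and 36 bonds of length 1. The ideal bcc environment has 15 atoms, 32 bonds of length 1 and 18 of length $b$.

An environment is an *$\eta$-shell* of one of these types if it can be matched to the ideal one, centre to centre, with the same bonds, each between 1 and $a$ times its ideal length. With a suitable unit, this includes every uniformly strained crystal whose principal stretches are within a factor $a$ of each other.

For $k=1,2,3$, let $L_k$ be the list, with multiplicity, of the deaths in degree $k-1$ and births in degree $k$ at radii below $1/\sqrt2$. The following entries are called *faulty*:

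- for close packing, entries of $L_1$ outside $[\frac12,\frac a2]$;
- for bcc, entries of $L_1$ outside $[\frac12,\frac a2]\cup[\frac b2,\frac{ab}2]$, and entries of $L_2$ outside $[\sqrt{3/8},\,a\sqrt{3/8}\,]$.

The number of atoms is the number of bars in degree 0. All conditions in the next theorem are thus read from one barcode.

**Theorem 1.** *Consider the barcode of an environment.*

*(i) The environment is an fcc or hcp $\eta$-shell if and only if it has 13 atoms, no faulty entry, $|L_1|=36$ and $|L_3|=8$.*

*(ii) It is a bcc $\eta$-shell if and only if it has 15 atoms, no faulty entry and $|L_1|=50$.*

**Corollary.** *An environment passing either test has the following properties.*

- *(TO) After an isometry, each atom is within $C\eta$ of its lattice site, where $C$ is a universal constant.*
- *(BOO) The angle at the centre between two mutually bonded neighbours is within $3.3^\circ$ of its ideal value.*
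- *The common-neighbour signature of the centre is exactly that of the crystal. In particular, none of its bonds is five-fold.*

For embryos selected by this test, the coexistence of TO and BOO is therefore a theorem. It holds at 13 to 15 atoms, about a quarter of the size resolved in [1], and needs no training.

It also follows that this coexistence cannot be used as evidence against BOO-first nucleation [12], since the test excludes precursors lacking TO. For example, an fcc shell with one radial bond lengthened by 10% has perfect bond directions about its centre and fails the test.

The next two results need no local environments. Let $X$ consist of $N$ atoms, in open space or in a periodic box with all periods at least 6.

**Theorem 2.** *In the barcode of $X$, let $F=|L_2|$ and $T=|L_3|$, and let $D$ be the number of faulty entries for the structure considered. The numbers of atoms with a bcc or a close-packed $\eta$-shell satisfy*
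$$N_{\rm bcc}\ \ge\ \tfrac16T-7(2F-4T)-73D,$$
$$N_{\rm cp}\ \ge\ 15F-12T-95N-10075D .$$

A periodic crystal distorted within the tolerance has $D=0$, and $(F,T)=(12N,6N)$ for bcc or $(8N,2N)$ for close packing. The corresponding bound then equals $N$. So the barcode of such a crystal forces every atom to be crystalline, and the number of exceptions grows at most linearly with the number of misplaced endpoints. The coefficients of $D$ have not been optimised.

For $\eta=0$, a box with the barcode of a close packing is a stacking of hexagonal layers, because every packing made of fcc and hcp shells is one [13]. The stacking sequence cannot be recovered, as bulk fcc and hcp have the same barcode [3,4].

For bcc, one number is enough. Let $T(r)$ be the number of entries of $L_3$ not exceeding $r$. It counts the voids that close by radius $r$.

**Theorem 3.** *Every configuration satisfies*
$$T\big(\sqrt{5/12}\big)\le 6N,$$
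*with equality if and only if it is a periodic bcc lattice of unit spacing.*

*Moreover, suppose that $T(r_j)/N\to6$ along a sequence of configurations, with $r_j\to\sqrt{5/12}$. Then for every $\delta>0$, the fraction of atoms that lie, together with 14 neighbours, within $\delta$ of a copy of the ideal bcc environment tends to 1.*

The radius $\sqrt{5/12}$ is the one in Böröczky's theorem, which bounds the largest void from below. Theorem 3 instead bounds the number of small voids from above, and assumes nothing about the others.

These results are geometric. They do not predict where or when nuclei form, and they do not validate the particular classes learned in [1]. No simulation was performed, so the share of atoms in quenched metallic nuclei that meet the 4% tolerance remains to be measured.

## Methods

**Radii.** The radius of a finite set is that of its smallest enclosing ball. It is given by the standard formula
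$$r^2=\max_\lambda\sum_{i<j}\lambda_i\lambda_j|y_i-y_j|^2, \tag{1}$$
where $\lambda$ ranges over probability vectors. Hence $r$ is monotone and homogeneous in the distances.

Triangles with sides $(1,1,1)$, $(1,1,b)$ and $(1,b,b)$ have radii $1/\sqrt3$, $\sqrt{3/8}$ and $4/\sqrt{39}$. The regular unit tetrahedron has radius $\sqrt{3/8}$. The *bcc tetrahedron*, with two opposite edges $b$ and four edges 1, has radius $\sqrt{5/12}$.

**Reading the barcode.** Let $K$ be the complex of all sets of atoms of radius less than $1/\sqrt2$. Its edges are the bonds. The next lemma combines an inequality of Rankin's type [14] with the idea of critical simplices [15].

**Lemma 1.** *The simplices of $K$ are nondegenerate and meet face to face. The list $L_k$ consists exactly of the radii of its $k$-simplices.*

*Proof.* Let $\sigma\in K$ have a smallest ball of centre $c$ and radius $r$. Write $c=\sum\lambda_iy_i$ as a convex combination, with $\lambda_i>0$, of affinely independent atoms of $\sigma$ on the boundary sphere. Any other atom $y$ in the closed ball would give
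$$1\le\sum\lambda_i|y-y_i|^2=|y-c|^2+r^2\le2r^2<1 .$$
So $\sigma=\{y_i\}$, and the ball contains no other atom. Thus $\sigma$ is a face of the Delaunay tessellation, which proves the first claim.

A proper face of $\sigma$ has a strictly smaller radius. Otherwise it would have the same smallest ball, and that ball would contain an extra atom. The boundary map of the pair $(K_{\le r},K_{<r})$ therefore vanishes, and $\dim H_k(K_{\le r},K_{<r})$ is the number of $k$-simplices of radius $r$. By the long exact sequence, this dimension is also the number of births in degree $k$ plus deaths in degree $k-1$ at $r$. ∎

**Local structures.** Radial projection of the simplices at an atom $x$ gives a graph $G_x$ embedded in a sphere. Its $n$ vertices are the atoms bonded to $x$, and its $m$ edges are the triangles of $K$ at $x$. Each of the $t$ tetrahedra at $x$ gives a triangular face.

Two atoms bonded to $x$ subtend an angle with cosine at most $3/4$. Comparing areas of disjoint spherical caps, and then using Euler's formula, gives
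$$n\le30,\qquad m\le84,\qquad t\le56. \tag{2}$$
A bond is *short* if its length is in $[1,a]$, and *long* if it is in $[b,ab]$.

## Supplementary Information

### I. Geometry of the local structures

#### A. Angles around a bond

Let $uv$ have length $\ell$. For an atom $p$, let $h_p$ be its distance from the line $uv$, and let $z_p$ be its coordinate along that line from the midpoint. Then
$$h_p^2+z_p^2=\frac{|up|^2+|vp|^2}2-\frac{\ell^2}4,\qquad z_p=\frac{|up|^2-|vp|^2}{2\ell}. \tag{3}$$
The dihedral angle $\theta$ about $uv$ between $p$ and $q$ obeys
$$4h_ph_q\sin^2\frac\theta2=|pq|^2-\Delta,\qquad \Delta=(h_p-h_q)^2+(z_p-z_q)^2. \tag{4}$$
Substituting $a\le1.04$ in (3) and (4) gives the following bounds, rounded outwards.

| Case | $uv$ | Bonds from each of $p,q$ to $u,v$ | $h^2$ | $\lvert z\rvert\le$ | $\Delta\le$ | $pq$ | $\theta$ |
|---|---|---|---|---|---|---|---|
| 1 | short | both short | $[0.727,0.832]$ | 0.041 | 0.011 | $\ge1$ | $\ge66^\circ$ |
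| 2 | short | both short | $[0.727,0.832]$ | 0.041 | 0.011 | $\ge\sqrt2$ | $\ge101^\circ$ |
| 3 | long | both short | $[0.638,0.749]$ | 0.036 | 0.010 | long | $[83^\circ,98^\circ]$ |
| 4 | short | one short, one long | $[0.846,1.012]$ | 0.222 | 0.205 | short | $[52^\circ,69^\circ]$ |

#### B. Close-packed shells

**Lemma 2.** *If all bonds in the environment of $x$ are short, then $5m-3t\le8n$. If equality holds with $n=12$, the environment is an fcc or hcp $\eta$-shell.*

*Proof.* By (1), any three or four mutually bonded atoms of the environment form a simplex of $K$. For a vertex $v$ of $G_x$, let $k$ be its degree and $\tau$ the number of triangles of $G_x$ containing it.

The $k$ common neighbours of $x$ and $v$ cut the turn about $xv$ into sectors. By cases 1 and 2, each sector is at least $66^\circ$, and at least $101^\circ$ if its two atoms are not bonded. Hence $k\le5$, and:

- if $k=5$, all consecutive atoms are bonded, since $4\cdot66+101>360$, so $\tau\ge5$;
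- if $k=4$, at least two consecutive pairs are bonded, since $66+3\cdot101>360$, so $\tau\ge2$;
- if $k\le3$, then $5k\le15$.

Thus $5k-2\tau\le16$, with equality only for $(k,\tau)=(4,2)$. Summing over $v$ gives $10m-6t\le16n$.

Suppose that equality holds with $n=12$. Then $G_x$ is 4-regular, with 24 edges and 8 triangles. It is connected. Otherwise it would consist of two 4-regular planar graphs on six vertices, which are octahedra and have $\tau=4$.

So $G_x$ has 14 faces. Eight are the triangles. The other six have 24 sides in all and at least four each, so they are quadrilaterals. Every vertex meets two faces of each kind.

If no two triangles share an edge, join two triangles whenever they share a vertex. This gives a connected cubic plane graph with quadrilateral faces, which is the cube. Its medial graph $G_x$ is the cuboctahedron, the fcc shell.

If two triangles share an edge, the faces at each end of that edge come in the order $3,3,4,4$. Continuing straight through each vertex gives a simple cycle, whose edges alternately separate two triangles and two quadrilaterals. On either side of the cycle, triangles and quadrilaterals alternate.

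The apex of each of these triangles meets faces $4,3,4$, so its fourth face is a triangle. Consecutive apexes have the same fourth face, since both such faces contain the far edge of the quadrilateral between them. Each side is therefore a triangular cupola, and $G_x$ is the anticuboctahedron, the hcp shell. ∎

#### C. Body-centred cubic shells

**Lemma 3.** *Suppose that the environment of $x$ has no faulty entry for bcc. Then any three or four mutually bonded atoms in it form a simplex of $K$. If, in addition, $x$ lies in a tetrahedron and every triangle at $x$ lies in two, the environment is a bcc $\eta$-shell.*

*Proof.* By Lemma 1, every bond is short or long. Three mutually bonded atoms then have radius at most $ab/\sqrt3<1/\sqrt2$, so they form a triangle of $K$.

With no long bond, the radius would be at most $a/\sqrt3<\sqrt{3/8}$. With two or more, it would be at least $4/\sqrt{39}>a\sqrt{3/8}$. Both are faulty, so each triangle has exactly one long bond. Four mutually bonded atoms therefore have exactly two long bonds, which are opposite. Their radius is at most $a\sqrt{5/12}<1/\sqrt2$.

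Under the additional hypothesis, the projected tetrahedra have no free edge, so they triangulate the sphere. By case 3, each long bond at $x$ is surrounded by exactly four tetrahedra. By case 4, each short bond is surrounded by exactly six, since $5\cdot69<360<7\cdot52$.

Each face of $G_x$ has exactly one vertex joined to $x$ by a long bond. Deleting these vertices leaves a connected cubic plane graph with quadrilateral faces, which is the cube. So $G_x$ is the cube with one vertex added in each face. The cube edges are long and the other edges are short, as in the ideal bcc environment. ∎

### II. Crystalline order

#### A. Identification of the structures: proof of Theorem 1

In an $\eta$-shell, the simplices of $K$ correspond to those of the ideal environment, with radii between 1 and $a$ times the ideal ones, by (1). Lemma 1 then shows that the stated conditions are necessary.

Conversely, assume the conditions of (i). All bonds are short, $n=12$, $m=36-12=24$ and $t\le8$. Hence $5m-3t\ge96=8n$, and Lemma 2 applies with equality.

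Now assume the conditions of (ii). By the first part of Lemma 3, each of the $50-14=36$ bonds between neighbours of $x$ is an edge of $G_x$. A simple planar graph with 14 vertices and 36 edges is a triangulation. Each of its faces forms with $x$ four mutually bonded atoms, hence a tetrahedron of $K$. The second part of Lemma 3 now applies. ∎

#### B. Translational and orientational orderings: proof of the Corollary

The common-neighbour signature depends only on the bonds of the environment, and these are the ideal ones. Each bond at the centre thus has four or six common neighbours.

By the law of cosines, the ideal angles $60^\circ$, $70.53^\circ$ and $54.74^\circ$ remain within $[57.4^\circ,62.7^\circ]$, $[67.4^\circ,73.81^\circ]$ and $[52.4^\circ,57.2^\circ]$ respectively.

For TO, join $x$ to each face of $G_x$, obtaining tetrahedra and square pyramids. The diagonals of a square face are at least $\sqrt2$. The sum of their squares is at most the sum of the squared sides, hence at most $4a^2$. So all distances within each body are within $O(\eta)$ of the ideal ones. The ideal bodies are three-dimensional, so each body is within $O(\eta)$ of a copy of its ideal, by trilateration.

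For small $\eta$, two bodies sharing a triangle lie on opposite sides of it, since otherwise two of their atoms would be closer than 1. Placing the boundedly many bodies one after another gives the bound $C\eta$. For the remaining values of $\eta$, it suffices to enlarge $C$. ∎

#### C. Whole configurations: proof of Theorem 2

By Lemma 1, $K$ has $F$ triangles and $T$ tetrahedra. Call an atom *clean* if its environment contains no simplex of faulty radius. By (2), each such simplex lies in at most 31 environments, so at most $31D$ atoms are not clean.

For bcc, each triangle lies in at most two tetrahedra. So at most $Z=2F-4T$ triangles lie in fewer than two, and they involve at most $3Z$ atoms. By Lemma 3, any other clean atom either has $t=0$, or has a bcc shell and $t=24$. Summing $t$ over all atoms gives
$$4T\le24N_{\rm bcc}+56\,(3Z+31D),$$
which implies the first bound.

For close packing, the neighbours of a clean atom subtend angles of at least $2\arcsin(1/2a)>57.4^\circ$. Among any 13 points on a sphere, two are less than $57.14^\circ$ apart [16]. Hence $n\le12$.

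By Lemma 2, $5m-3t$ equals 96 at a close-packed shell and is at most 95 at any other clean atom. By (2), it is at most 420 at every atom. Summing gives
$$15F-12T\le95N+N_{\rm cp}+325\cdot31D.\qquad ∎$$

#### D. Counting voids: proof of Theorem 3

**Lemma 4.** *Let a tetrahedron have edges of length at least 1, whose squares sum to at most $20/3$. Then its dihedral angles sum to at least $7\pi/3$, with equality only for the bcc tetrahedron.*

*Proof.* Let $uv$ and $pq$ be opposite edges, with dihedral angles $\theta,\theta'$ and squared lengths $\ell^2=1+\alpha$, $\ell'^2=1+\alpha'$. Put
$$e_p=|up|^2+|vp|^2-2,\qquad e_q=|uq|^2+|vq|^2-2,$$
$$s=e_p+e_q,\qquad P=e_pe_q,\qquad Q=1+s+P .$$
The hypothesis gives $\alpha+\alpha'+s\le2/3$, so $P\le1/9$ and $Q<3$. From (3) and (4), $|z_p|\le e_p/2$, $|z_q|\le e_q/2$, and
$$2h_ph_q\cos\theta=\tfrac12(1-\alpha+s)-\alpha'-2z_pz_q, \tag{5}$$
$$4h_p^2\ge(3-e_p)(1+e_p)-\alpha\ge(1-\tfrac\alpha3)(3-e_p)(1+e_p). \tag{6}$$
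The same bound (6) holds for $q$.

*No angle is below $60^\circ$.* We have $(3-e_p)(3-e_q)-4Q=5-7s-3P\ge0$. So (6) gives $2h_ph_q\ge(1-\alpha/3)Q$. The right side of (5) is at most $(Q-\alpha-2\alpha')/2$. Hence
$$\cos\theta\le\frac{1-\alpha/Q}{2(1-\alpha/3)}\le\frac12 . \tag{7}$$
The value $1/2$ requires $\alpha=\alpha'=0$, $e_p=e_q=1/3$ and $z_p=-z_q=\pm1/6$. This is the bcc tetrahedron.

If $\alpha>1/3$, then $s<1/3$ and $Q\le49/36$. In that case (7) gives $\cos\theta\le333/784<0.425$.

*Obtuse angles.* Since $s\ge P$, equation (5) gives
$$2h_ph_q\cos\theta\ge\tfrac12(1-\alpha)-\alpha'. \tag{8}$$
Suppose that $\theta$ is obtuse. Then $\alpha'>(1-\alpha)/2$, which together with $\alpha+\alpha'\le2/3$ forces $\alpha<1/3<\alpha'$. Consequently $\ell'>\ell$, and $\cos\theta'<0.425$ by the previous paragraph. Also $h_p^2,h_q^2\ge(3-\alpha)/4$ by (6), so (8) gives
$$|\cos\theta|\le\frac{1-3\alpha}{9-3\alpha}\le\frac19 .$$

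Add (8) to its analogue for the edge $pq$. The right sides sum to $1-\frac32(\alpha+\alpha')\ge0$. The volume $V$ satisfies $6V=\ell h_ph_q\sin\theta$, and likewise for $pq$. Therefore
$$\frac{\cot\theta}{\ell}+\frac{\cot\theta'}{\ell'}\ge0 .$$
As $\ell'>\ell$, this gives $\cos\theta'>|\cos\theta|$.

*Summation.* Write each angle as
$$\theta=\frac\pi2-\frac\pi3c+g(c),\qquad c=\cos\theta,\qquad g(c)=\frac\pi3c-\arcsin c .$$
The function $g$ is odd, strictly concave on $[0,1]$, and zero at $0$ and $1/2$. By (7), every non-obtuse angle has $g\ge0$.

Moreover, $g$ increases on $[0,1/9]$, and $g(1/9)<0.0051<0.006<g(0.425)$. If $\theta$ is obtuse, concavity on $[\,|\cos\theta|,0.425]$ therefore gives $g(\cos\theta')>g(|\cos\theta|)=-g(\cos\theta)$. Grouping the edges in opposite pairs yields $\sum g\ge0$.

The outward unit normals $\nu_i$ of the faces satisfy $0\le|\sum\nu_i|^2=4-2\sum c$. Hence
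$$\sum\theta=3\pi-\frac\pi3\sum c+\sum g\ \ge\ \frac{7\pi}3 .$$
Equality requires every $c$ to be $0$ or $1/2$, with $\sum c=2$. Some angle is then $60^\circ$, and the tetrahedron is the bcc one. ∎

The theorem follows by counting solid angles, in the spirit of Rogers' packing bound [17]. By Lemma 1, $T(r)$ counts the tetrahedra of $K$ of radius at most $r$, and their interiors are disjoint.

The four solid angles of a tetrahedron $\sigma$ sum to $2\sum\theta-4\pi$. Write this sum as $2\pi/3+\varepsilon(\sigma)$. Let $\omega(x)\ge0$ be the solid angle that the counted tetrahedra leave uncovered at $x$. Then
$$4\pi N-\frac{2\pi}3T(r)=\sum_\sigma\varepsilon(\sigma)+\sum_x\omega(x). \tag{9}$$
For $r=\sqrt{5/12}$, formula (1) with equal weights bounds the sum of the squared edges of each $\sigma$ by $16r^2=20/3$. Lemma 4 gives $\varepsilon(\sigma)\ge0$, and so $T(r)\le6N$.

In case of equality, every counted tetrahedron is a bcc tetrahedron and each of its faces is shared with another. The bcc tetrahedron on a given side of a face is unique: its fourth vertex is at distance 1 from the ends of the long edge, and $b$ from the remaining vertex. Starting from one tetrahedron therefore reproduces the whole bcc tiling, so $X$ is periodic and contains a bcc lattice. There is no room for another atom, since the covering radius is less than 1. Conversely, the lattice has $6N$ such tetrahedra.

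For the last assertion, consider the tetrahedra with edges at least 1 and radius at most $0.7$. Up to congruence they form a compact family, nondegenerate by Lemma 1, on which $\varepsilon$ is continuous. So the negative part of $\varepsilon$ on tetrahedra of radius at most $r_j$ tends uniformly to zero. Since $T(r_j)\le14N$ by (2), equation (9) gives
$$\sum_\sigma|\varepsilon(\sigma)|+\sum_x\omega(x)=o(N).$$
Thus $\omega(x)+\sum_{\sigma\ni x}|\varepsilon(\sigma)|$ tends uniformly to zero outside a set of $o(N)$ atoms.

Take any sequence of atoms outside that set. By (2), along a subsequence their counted tetrahedra converge up to isometry. The limits are bcc tetrahedra by Lemma 4. They meet face to face by Lemma 1, and they cover all directions. By the uniqueness across faces noted above, their vertices form the ideal bcc environment. This proves the assertion. ∎

## References

1. S. Becker, E. Devijver, R. Molinier and N. Jakse, *Unsupervised topological learning approach of crystal nucleation*, arXiv:2109.06797; Sci. Rep. **12**, 3195 (2022).
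2. M. Saadatfar, H. Takeuchi, V. Robins, N. Francois and Y. Hiraoka, Nat. Commun. **8**, 15082 (2017).
3. I. Obayashi, T. Nakamura and Y. Hiraoka, arXiv:2112.03610.
4. G. Osang, H. Edelsbrunner and M. Saadatfar, Soft Matter (2021), doi:10.1039/D1SM00774B.
5. D. Beers, H. A. Harrington, J. Leygonie, U. Lim and L. Theran, *Fibers of point cloud persistence*, arXiv:2411.08201.
6. E. Solomon, A. Wagner and P. Bendich, *From geometry to topology: inverse theorems for distributed persistence*, arXiv:2101.12288.
7. T. C. Hales, *A proof of Fejes Tóth's conjecture on sphere packings with kissing number twelve*, arXiv:1209.6043.
8. K. Böröczky and L. Szabó, *12-neighbour packings of unit balls in $E^3$*, Acta Math. Hungar. **146** (2015).
9. L. Flatley, A. Tarasov, M. Taylor and F. Theil, J. Comput. Appl. Math. **254**, 220 (2013).
10. L. Flatley and F. Theil, arXiv:1407.0692, Proposition 3.3.
11. K. Böröczky, *Closest packing and loosest covering of the space with balls*, Studia Sci. Math. Hungar. **21**, 79 (1986).
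12. J. Russo and H. Tanaka, Sci. Rep. **2**, 505 (2012).
13. T. C. Hales, *Dense Sphere Packings* (Cambridge University Press, 2012), Section 1.3.
14. R. A. Rankin, Proc. Glasgow Math. Assoc. **2**, 139 (1955).
15. U. Bauer and H. Edelsbrunner, Trans. Amer. Math. Soc. **369**, 3741 (2017).
16. O. R. Musin and A. S. Tarasov, *The strong thirteen spheres problem*, Discrete Comput. Geom. **48**, 128 (2012).
17. C. A. Rogers, Proc. London Math. Soc. (3) **8**, 609 (1958).
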